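\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\To}{\longrightarrow}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ur}{\mathrm{ur}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\begin{document}

\title{Potential Sha via the trace map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a nonzero abelian variety over a number field acquires arbitrarily large $p$-torsion in its Tate-Shafarevich group over suitable extensions of degree $p$. The proof uses no polarization, no duality theorem and no class field theory.
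\end{abstract}

\maketitle

\section{Introduction}
Throughout, $A$ is an abelian variety of dimension $g \ge 1$ over a number field $k$, and $k_v$ is the completion of $k$ at a prime $v$, possibly archimedean. Torsors under $A$ are classified by $\HH^1(k,A)$, and those with a point over every $k_v$ make up the Tate-Shafarevich group $\Sha(A/k)$. A torsor outside this group may enter it after a finite extension $\ell/k$. The classes arising in this way form the {\em potential $\Sha$},
\[ \Sha_k(A/\ell) := \res_{\ell/k}(\HH^1(k,A)) \cap \Sha(A/\ell)\,. \]

Cassels \cite{Cassels} was the first to exhibit arbitrarily large Tate-Shafarevich groups. He varied the abelian variety; see \cite{FlSh, KimYu} for recent results of that kind. One may instead fix $A$ and let $\ell$ run over the extensions of a given prime degree $p$. Unboundedness of $\Sha_k(A/\ell)[p]$ was proved by Clark \cite{WC1} for elliptic curves with all $p$-torsion rational, and by Clark and Sharif \cite{ClSh} for all elliptic curves. Extending work of Clark \cite{WC2}, Creutz \cite[Theorem 1.1]{Creutz} proved it whenever $A$ has a principal polarization given by a $k$-rational divisor and Galois acts trivially on its N\'eron-Severi group. Our purpose is to give a simple proof of Creutz's theorem. His two hypotheses are not needed.

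\begin{Theorem}
\label{main}
For every prime number $p$ and every integer $N$, some extension $\ell/k$ of degree $p$ satisfies
\[ \#\Sha(A/\ell)[p] \ge \#\Sha_k(A/\ell)[p] > N\,. \]
\end{Theorem}

The argument works in any degree and applies to all sufficiently ramified extensions.

\begin{Theorem}
\label{ramified}
Let $n \ge 2$ and $r \ge 1$. There is a nonempty finite set $U$ of nonarchimedean primes of $k$ such that $\Sha_k(A/\ell)$ contains a copy of $(\Z/n\Z)^r$ whenever $\ell/k$ has degree $n$ and is totally ramified at every prime in $U$.
\end{Theorem}

Unboundedness for arbitrary $A$ is already known. Following work of \v{C}esnavi\v{c}ius \cite{Ces} on Selmer groups, Ouyang and Xie \cite[Theorem 4.11]{OX} showed that the $n$-rank of $\Sha(A/\ell)$ is unbounded even among cyclic extensions of degree $n$, and they also treat potential $\Sha$. One further ingredient, Dirichlet's theorem for ray classes, lets us recover this over number fields.

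\begin{Theorem}
\label{cyclic}
For all $n \ge 2$ and $r \ge 1$ there is a cyclic extension $\ell/k$ of degree $n$ such that $\Sha_k(A/\ell)$ contains a copy of $(\Z/n\Z)^r$.
\end{Theorem}

Like Clark, we start from torsors that are trivial at the bad primes and remove their remaining local obstructions by ramification. The real task is to keep them from acquiring global points over $\ell$, since nothing is known in advance about $A(\ell)$. Creutz does this by constructing torsors which no extension of degree $p$ splits. That requires theta groups, Zarkhin's formula, Clark's theorem on the period-index obstruction, local Tate duality, Chebotar\"ev's theorem and Poitou-Tate duality. Ouyang and Xie compare Selmer groups of twists by means of global duality.\footnote{We take the statement of \cite[Theorem 4.11]{OX} from \cite{KimYu}. The rest of our account of \cite{OX} is from memory.}

We replace all of this by one observation, proposition \ref{key}. Suppose $v$ is a good prime at which every solution of $n^2R \in A(k)$ is $k_v$-rational. If $\ell/k$ has degree $n$ and is totally ramified at $v$, then taking traces shows that {\em every} point of $A(\ell)$ is locally divisible by $n$ at $v$. So a class in $\HH^1(\ell,A[n])$ which is nonzero at $v$ gives a nontrivial torsor, whatever $A(\ell)$ may be. Besides formal properties of Galois cohomology, theorems \ref{main} and \ref{ramified} then need only the weak Mordell-Weil theorem, weak approximation in a number field and basic facts about good reduction.

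\begin{Remark}
Several of the ingredients are borrowed. Clark and Sharif \cite[Section 3]{ClSh} use primes at which $A(k)$ becomes divisible by $n$, and they construct classes by corestriction from a field over which the torsion is rational. The behaviour of the local trace in a tame, totally ramified extension is familiar from work of Mazur and Rubin \cite[Section 5]{MR}. What we have not seen elsewhere is proposition \ref{key} and its use in place of the obstruction map and duality.
\end{Remark}

\section{The trace map for abelian varieties}
Fix $n \ge 2$. Let $S$ consist of the archimedean primes of $k$, the primes dividing $n$ and the primes of bad reduction for $A$. For a field $K \supset k$ we write $G_K$ for its absolute Galois group. The Kummer sequence
\begin{equation}
\label{Kummer}
0 \To A(K)/nA(K) \stackrel{\delta}{\To} \HH^1(K,A[n]) \To \HH^1(K,A)[n] \To 0
\end{equation}
is exact and compatible with extension of $K$.

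\subsection{Local results}
Let $v \notin S$ have residue characteristic $q$, and let $K$ be a finite extension of $k_v$, with maximal unramified extension $K^{\ur}$. We use three standard consequences of good reduction.
\begin{enumerate}
\item[(R1)] The reduction map on $A(K)$ is surjective, and its kernel is a pro-$q$ group.
\item[(R2)] $A[n] \subset A(K^{\ur})$.
\item[(R3)] A class in $\HH^1(K,A)$ which vanishes over $K^{\ur}$ is zero \cite[I.3.8]{ADT}.
\end{enumerate}
A class in $\HH^1(k,A)$ vanishes over some finite extension of $k$, so by (R3) it is locally trivial at all but finitely many primes.

The second part of the next lemma is due to Lang and Tate \cite{LangTate}.

\begin{Lemma}
\label{local}
Let $v \notin S$, let $K = k_v$ and let $L/K$ be totally ramified of degree $n$. Then
\begin{enumerate}
\item $A(L) = A(K) + n^2A(L)$;
\item the restriction map $\HH^1(K,A)[n] \to \HH^1(L,A)$ is zero.
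\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The residue fields of $K$ and $L$ agree. So by (R1) each point of $A(L)$ is the sum of a point of $A(K)$ and a point in the kernel of reduction, and this kernel is divisible by $n^2$.

(2) Lift the given class to $\xi \in \HH^1(K,A[n])$. By (R2), its restriction to $K^{\ur}$ is a homomorphism, which cuts out an abelian extension of exponent dividing $n$. For each $d$ prime to $q$, the field $K^{\ur}$ has exactly one extension of degree $d$, and it is cyclic. Hence $\xi$ vanishes over the extension of degree $n$, which is $LK^{\ur} = L^{\ur}$. Now apply (R3) over $L$.
\end{proof}

\subsection{Divisibility of global points}
The groups $A(k)/n^2A(k)$ and $A[n^2]$ are finite. We may therefore fix a number field $F \supset k(\mu_n)$, Galois over $\Q$, such that
\[ \{ R \in A(\bar{k}) \,:\, n^2R \in A(k) \} \subset A(F)\,. \]
In particular $A[n^2] \subset A(F)$. Call a prime $v$ of $k$ {\em split} if $v \notin S$ and the rational prime below $v$ splits completely in $F$. There are infinitely many split primes. Indeed, by Euclid's argument the minimal polynomial of an integral generator of $F/\Q$ has a root modulo infinitely many rational primes, and those not dividing its discriminant split completely.

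If $v$ is split, then $F_w = k_v$ for each prime $w$ of $F$ above $v$, and so
\begin{equation}
\label{split}
A(k) \subset n^2A(k_v) \qquad\text{and}\qquad A[n] \subset nA(k_v)\,.
\end{equation}
When $\ell/k$ is totally ramified at $v$, we write $\ell_v$ for its completion at the unique prime above $v$.

\begin{Proposition}
\label{key}
If $\ell/k$ has degree $n$ and is totally ramified at a split prime $v$, then $A(\ell) \subset nA(\ell_v)$.
\end{Proposition}

\begin{proof}
Let $\Tr : A(\ell_v) \to A(k_v)$ be the homomorphism given by summing over the $n$ embeddings of $\ell_v$ in $\bar{k}_v$ over $k_v$. It is multiplication by $n$ on $A(k_v)$. Since $\ell_v = \ell \otimes_k k_v$, it maps $A(\ell)$ into $A(k)$.

Let $P \in A(\ell)$. By lemma \ref{local}(1), $P = P_0 + n^2P_1$ with $P_0 \in A(k_v)$ and $P_1 \in A(\ell_v)$. Taking traces and using (\ref{split}) gives
\[ nP_0 = \Tr(P) - n^2\Tr(P_1) \in A(k) + n^2A(k_v) = n^2A(k_v)\,. \]
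Hence $P_0 \in nA(k_v) + A[n] = nA(k_v)$, and so $P \in nA(\ell_v)$.
\end{proof}

\section{Weak approximation}
We will prescribe nonzero local classes only at split primes. For this the classical approximation theorem is enough.

\begin{Lemma}
\label{approx}
Let $v_1,\dots,v_r$ be distinct split primes and let $c_j \in \HH^1(k_{v_j},A[n])$ for $1 \le j \le r$. There is a class $\xi \in \HH^1(k,A[n])$ with $\res_{v_j}(\xi) = c_j$ for all $j$ and $\res_v(\xi) = 0$ for all $v \in S$.
\end{Lemma}

\begin{proof}
Let $W$ be the set of primes of $F$ above $S \cup \{v_1,\dots,v_r\}$, and pick one $w_j \in W$ above each $v_j$, so that $F_{w_j} = k_{v_j}$. Over $F$ we have $A[n] \simeq \mu_n^{2g}$. Kummer theory thus identifies the map $\HH^1(F,A[n]) \to \prod_{w \in W}\HH^1(F_w,A[n])$ with
\[ \left(F^\times/F^{\times n}\right)^{2g} \To \prod_{w \in W}\left(F_w^\times/F_w^{\times n}\right)^{2g}\,. \]
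This is surjective, because $F^\times$ is dense in $\prod_{w \in W}F_w^\times$ and each $F_w^{\times n}$ is open. Choose $\eta \in \HH^1(F,A[n])$ restricting to $c_j$ at each $w_j$ and to $0$ at all other primes of $W$. Put $\xi = \cores_{F/k}(\eta)$. The double coset formula \cite[Section I.5]{NSW} states that, for every prime $v$ of $k$,
\begin{equation}
\label{cores}
\res_v(\xi) = \sum_{w \mid v}\cores_{F_w/k_v}(\res_w(\eta))\,.
\end{equation}
The sum is $c_j$ for $v = v_j$, and it is $0$ for $v \in S$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{ramified}]
Choose a point $T \in A[n]$ of order $n$ and distinct split primes $v_1,\dots,v_r$. All of $A[n]$ is rational over $k_{v_j}$, so $\HH^1(K,A[n]) = \Hom(G_K,A[n])$ for every $K \supset k_{v_j}$. Let $\chi_j \in \HH^1(k_{v_j},A[n])$ be the unramified homomorphism taking Frobenius to $T$. Lemma \ref{approx} provides classes $\xi_1,\dots,\xi_r \in \HH^1(k,A[n])$ which vanish at all primes of $S$ and satisfy
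\[ \res_{v_j}(\xi_j) = \chi_j\,, \qquad \res_{v_j}(\xi_i) = 0 \quad\text{for } i \ne j\,. \]
Let $V_i \in \HH^1(k,A)[n]$ be the image of $\xi_i$, and set
\[ U = \{v_1,\dots,v_r\} \cup \{ v \,:\, \res_v(V_i) \ne 0 \text{ for some } i \}\,. \]
This set is finite and disjoint from $S$.

Let $\ell/k$ have degree $n$ and be totally ramified at every prime in $U$. Each $\res_{\ell/k}(V_i)$ is trivial at the primes above $U$ by lemma \ref{local}(2), and at all other primes by the definition of $U$. So we have a homomorphism
\[ (\Z/n\Z)^r \To \Sha_k(A/\ell)\,, \qquad (a_i) \longmapsto \sum_i a_i\res_{\ell/k}(V_i)\,. \]
Suppose $(a_i)$ is in its kernel. By (\ref{Kummer}), $\sum_i a_i\res_{\ell/k}(\xi_i) = \delta(P)$ for some $P \in A(\ell)$. Restrict this equation to $\ell_{v_j}$. The right side becomes zero by proposition \ref{key}. The left side becomes the restriction of $a_j\chi_j$, which takes Frobenius to $a_jT$ because $\ell_{v_j}$ and $k_{v_j}$ have the same residue field. Hence $a_j = 0$ for every $j$, and the homomorphism is injective.
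\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply theorem \ref{ramified} with $n = p$ and $p^r > N$. Choose $a \in k$ of valuation $1$ at every prime in $U$. Then $x^p - a$ is Eisenstein at these primes, so $\ell = k(\sqrt[p]{a})$ has degree $p$ and is totally ramified at each of them. Therefore $\#\Sha(A/\ell)[p] \ge \#\Sha_k(A/\ell)[p] \ge p^r > N$.
\end{proof}

This completes the proof of Creutz's theorem. The cyclic refinement requires a little more care in choosing the classes.

\begin{proof}[Proof of Theorem \ref{cyclic}]
We first arrange that every prime in $U$ is split. In the proof of lemma \ref{approx}, let $x \in F^\times$ represent one of the $2g$ coordinates of $\eta$, and let $\mathfrak{b}$ be the part of the fractional ideal $(x)$ prime to $W$. Take a modulus $\mathfrak{m}$ with support the noncomplex primes of $W$, so large that every $y \equiv 1 \pmod{\mathfrak{m}}$ is an $n$-th power in $F_w$ for all $w \in W$. The primes in any ray class modulo $\mathfrak{m}$ have positive Dirichlet density \cite[Section VII.13]{Neukirch}. So the class of $\mathfrak{b}$ contains a prime $\mathfrak{q} \notin W$ which is unramified and of degree one over $\Q$. As $F/\Q$ is Galois, $\mathfrak{q}$ lies above a split prime of $k$.

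Write $\mathfrak{q} = y\mathfrak{b}$ with $y \equiv 1 \pmod{\mathfrak{m}}$, and replace $x$ by $xy$. Doing this for each coordinate leaves $\eta$ unchanged at the primes in $W$. If $v \notin S$ is not split and $w \mid v$, the coordinates are now units at $w$. So $\res_w(\eta)$ is unramified, and its image in $\HH^1(F_w,A)$ is zero by (R3). By (\ref{cores}), the image of $\xi$ in $\HH^1(k_v,A)$ is zero too. With $\xi_1,\dots,\xi_r$ chosen in this way, $U$ consists of split primes.

Let $q_1,\dots,q_s$ be the distinct rational primes below $U$. They are prime to $n$ and split completely in $F \supset k(\mu_n)$, so they are unramified in $k$ and congruent to $1$ modulo $n$. For each $i$ choose a Dirichlet character of conductor $q_i$ and order $n$. The product of these characters cuts out a cyclic extension $M/\Q$ of degree $n$, totally ramified at every $q_i$. Then $\ell = kM$ is cyclic of degree $n$ over $k$ and totally ramified at every prime in $U$, so the conclusion of theorem \ref{ramified} holds for $\ell$.
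\end{proof}

\begin{Remark}
For $n = p$, a split prime lies outside $S$ and has $A(k_v)[p] \ne 0$. The set $U$ just constructed therefore also gives \cite[Theorem 1.3]{Creutz}, for every $A$. Namely, if $\ell_1,\ell_2,\dots$ are extensions of degree $p$, and each $v \notin S$ with $A(k_v)[p] \ne 0$ is totally ramified in all but finitely many $\ell_i$, then $\#\Sha_k(A/\ell_i)[p] \to \infty$.
\end{Remark}

\section{An example}
In small cases the construction can be carried out by hand. Take $n = 2$ and the elliptic curve $E : y^2 = x^3 - x$ over $\Q$. Here $S = \{2,\infty\}$ and $E(\Q) = E[2]$, so we may take $F = \Q(E[8])$. The reduction of $E$ modulo $113 = 7^2 + 8^2$ has $128$ points \cite[Chapter 18]{IR}, so its Frobenius endomorphism is $-7 \pm 8i \in \Z[i]$. This is congruent to $1$ modulo $8$, and hence $v_1 = 113$ is split.

Let $T \in E[2]$ be nonzero, and let $\xi_1 : G_\Q \to \{0,T\}$ be the homomorphism cutting out $\Q(\sqrt{17})$. Since $17$ is a square in $\Q_2$ and in $\mathbb{R}$, but not modulo $113$, this class has the properties required in the proof of theorem \ref{ramified} with $r = 1$. It is unramified outside $17$, so $U \subset \{17,113\}$. For $T = (0,0)$ the torsor $V_1$ is the genus one curve
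\[ 17w^2 = 289 + 4z^4 \]
(see \cite[Example X.3.7]{Silverman}). This curve therefore violates the Hasse principle over every quadratic field in which both $17$ and $113$ ramify, for instance over $\Q(\sqrt{1921})$.

\begin{thebibliography}{MM}

\bibitem{Cassels}
J.W.S. Cassels, Arithmetic on curves of genus 1, VI. The Tate-\v{S}afarevi\v{c} group can be arbitrarily large, J. Reine Angew. Math. 214/215 (1964) 65--70.

\bibitem{Ces}
K. \v{C}esnavi\v{c}ius, $p$-Selmer growth in extensions of degree $p$, arXiv:1408.1151.

\bibitem{WC1}
P.L. Clark, The period-index problem in WC-groups I: elliptic curves, J. Number Theory 114 (2005) 193--208.

\bibitem{WC2}
P.L. Clark, The period-index problem in WC-groups II: abelian varieties, (preprint) arXiv:math/0406135.

\bibitem{ClSh}
P.L. Clark and S. Sharif, Period, index and potential $\Sha$, Algebra and Number Theory 4 (2010) 151--174.

\bibitem{Creutz}
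B. Creutz, Potential Sha for abelian varieties, J. Number Theory 131 (2011) 2162--2174; arXiv:1010.3349.

\bibitem{FlSh}
E.V. Flynn and A. Shnidman, Arbitrarily large $p$-torsion in Tate-Shafarevich groups, with an appendix by T. Fisher, arXiv:2209.08088.

\bibitem{IR}
K. Ireland and M. Rosen, A classical introduction to modern number theory (second edition), Grad. Texts in Math. 84, Springer-Verlag, New York, 1990.

\bibitem{KimYu}
M. Kim and M. Yu, Growth of Tate-Shafarevich groups under quadratic twists, (preprint) arXiv:2612.30264.

\bibitem{LangTate}
S. Lang and J. Tate, Principal homogeneous spaces over abelian varieties, Amer. J. Math. 80 (1958) 659--684.

\bibitem{MR}
B. Mazur and K. Rubin, Finding large Selmer rank via an arithmetic theory of local constants, Ann. of Math. 166 (2007) 579--612.

\bibitem{ADT}
J.S. Milne, Arithmetic duality theorems, Perspectives in Mathematics 1, Academic Press, Boston, 1986.

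\bibitem{Neukirch}
J. Neukirch, Algebraic number theory, Grundlehren Math. Wiss. 322, Springer-Verlag, Berlin, 1999.

\bibitem{NSW}
J. Neukirch, A. Schmidt and K. Wingberg, Cohomology of number fields (second edition), Grundlehren Math. Wiss. 323, Springer-Verlag, Berlin, 2008.

\bibitem{OX}
Y. Ouyang and J. Xie, The growth of Tate-Shafarevich groups in cyclic extensions, Compos. Math. 158 (2022) 2014--2032.

\bibitem{Silverman}
J.H. Silverman, The arithmetic of elliptic curves, Grad. Texts in Math. 106, Springer-Verlag, New York, 1986.

\end{thebibliography}
\end{document}
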